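# A short proof of linear-time first-order model checking on classes of bounded expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvořák, Král' and Thomas proved that every first-order property can be decided in linear time on structures guarded by a graph class of bounded expansion. We give a short proof that starts from the shallow-minor definition and assumes no theorem about sparse graphs or about logic. To eliminate a quantifier, the algorithm selects boundedly many witnesses for each vertex and reverses short walks from these witnesses to the vertex. The underlying graph never changes.

## 1. Introduction

An *$r$-shallow minor* of a graph $G$ is obtained from a subgraph of $G$ by contracting disjoint subgraphs of radius at most $r$, and discarding loops and parallel edges. Let $\nabla_r(G)$ be the maximum of $|E(M)|/|V(M)|$ over the nonempty $r$-shallow minors $M$ of $G$. A class $\mathcal G$ has *bounded expansion* if $\sup_{G\in\mathcal G}\nabla_r(G)<\infty$ for every $r$.

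A *language* $L$ is a finite set of relation symbols of arbitrary arities and unary function symbols. The *Gaifman graph* $G_A$ of a finite $L$-structure $A$ joins two distinct elements if they occur in a common tuple of a relation, or if a function maps one to the other. We say that $A$ is *guarded* by $G$ if $G_A$ is a spanning subgraph of $G$.

**Theorem A** (Dvořák, Král', Thomas [1]). *Let $\mathcal G$ be a class of bounded expansion, $L$ a language and $\varphi$ an $L$-sentence. There is a deterministic linear-time algorithm that decides whether an $L$-structure guarded by a graph in $\mathcal G$ satisfies $\varphi$.*

### Previous proofs

The linear-time proofs known to me follow two routes.

* **Low tree-depth colourings.** The original proof eliminates quantifiers on forests of bounded depth. It then lifts the result using the low tree-depth colourings of Nešetřil and Ossona de Mendez [2]. Variants and streamlined versions are due to Grohe and Kreutzer [3], Pilipczuk, Siebertz and Toruńczyk [4], and Gajarský et al. [5]. The recent survey [6] also follows this route.
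* **Transitive fraternal augmentations.** The most direct previous proof is that of Kazana and Segoufin [7]. It relies on the theorem from [2] that iterated transitive fraternal augmentations have bounded in-degree and can be computed in linear time. It uses repeated augmentation to bring formulas into a normal form, and eliminates quantifiers from that form.

Model checking is now known to be tractable on much larger classes, but those results do not give linear time. The bound is $n^{1+\varepsilon}$ on nowhere dense classes [8], with a proof recently simplified in [9], and $n^{3+\varepsilon}$ on monadically dependent classes [10].

### What is new

The contribution is a simpler proof of Theorem A, including its quantifier-elimination form (Theorem B). It uses no low tree-depth colourings, augmentations, locality theorem or normal form for formulas. Three changes make this possible.

1. We reach witnesses by **reversing walks along existing edges** instead of adding shortcut edges. The graph stays the same, so we never have to prove that an operation preserves bounded expansion.
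2. **One degeneracy order** handles all equalities and inequalities involving the quantified variable at once (Lemma 3). The quantifier is then removed by substitution: $\exists y\,\psi(\bar x,y)$ becomes $\bigvee_s\psi(\bar x,s)$ for a finite set of terms $s$.
3. The one density estimate that this requires follows from the definition of $\nabla_r$ by **a single random contraction** (Lemma 1). Randomness occurs only in the analysis.

Sections 2 and 3 contain the whole proof. Section 4 is a supplement that recovers the dynamic version of Theorem A, also from [1].

Several ideas are borrowed. Encoding sparse structures by unary functions goes back to Durand and Grandjean [11] and is used in [1, 7]. Bounded sets of witnesses for inequalities are used in [7], and Lemma 2 is Monien's representative-family argument [12]. Qualitatively, Lemma 1 follows from [2], and sampling a random minor is a familiar technique; see for example [13, 14]. It was shown in [5] that functions along edges suffice for quantifier elimination. Everything we use is proved below.

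### Conventions

We use the unit-cost RAM of [1]. The universe is $V=\{1,\dots,n\}$ with $n\ge1$. Relations are given as lists of tuples, and functions as tables. The word *bounded* and the notation $O(\cdot)$ allow dependence on the class, the language and the formula, but not on the input structure.

Suppose every subgraph of a graph $H$ has at most $c$ times as many edges as vertices. Then we can repeatedly delete a vertex of degree at most $2c$. With degree counters and a queue this takes linear time. We call the order of deletion a *degeneracy order*, and put
$$F(v)=\{v\}\cup\{\text{neighbours of } v \text{ that come later than } v\}.$$
Then $|F(v)|\le 2c+1$, and

$$\text{every clique of $H$ whose earliest vertex is $v$ is contained in $F(v)$.}\tag{1}$$

When we build a graph from a list of edges, we remove duplicates in linear time by bucket sorting.

## 2. Three combinatorial lemmas

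**Lemma 1.** *Let $D$ be a digraph on $V(G)$ of maximum out-degree at most $d$, in which every arc joins two vertices adjacent in $G$. Opposite arcs are allowed. Let $H$ be a graph with $V(H)\subseteq V(G)$. Suppose that the two ends of every edge of $H$ can be reached in $D$ from a common vertex, by directed paths of length at most $r$. Then*
$$|E(H)|\le (d+1)^{2r+1}\,\nabla_r(G)\,|V(H)|.$$

*Proof.* Independently for each $u\in V(G)$, choose $p(u)$ uniformly from the set consisting of $u$ and its out-neighbours. For each $a\in V(H)$ with $p(a)=a$, let $X_a=\{u:p^r(u)=a\}$. These sets are disjoint. Each is closed under $p$, so $G[X_a]$ has radius at most $r$. Contracting these sets and deleting all other vertices gives an $r$-shallow minor $M$ of $G$ with $V(M)\subseteq V(H)$. Hence $|E(M)|\le\nabla_r(G)|V(H)|$.

Let $ab\in E(H)$. Choose directed paths $P$ and $Q$ of length at most $r$ from a common vertex $z$ to $a$ and to $b$, minimising their total length. By minimality they share only $z$. Since $a\ne b$, we may assume that $Q$ has a first arc $zz'$.

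The paths $P$ and $Q-z$ are disjoint and have at most $2r+1$ vertices in total. So with probability at least $(d+1)^{-(2r+1)}$, the map $p$ fixes $a$ and $b$ and sends every other vertex of these two paths to its successor. In that event $z\in X_a$ and $z'\in X_b$, so $ab\in E(M)$. Thus $\mathbb E\,|E(M)|\ge(d+1)^{-(2r+1)}|E(H)|$. ∎

**Lemma 2.** *Fix $k$ and $m$. Let $Y$ be a finite set, and let each $y\in Y$ have a set $U(y)$ of size at most $k$. In linear time one can find $Y'\subseteq Y$ with $|Y'|\le(k+1)^m$ and the following property. If $|B|\le m$ and $U(y)\cap B=\emptyset$ for some $y\in Y$, then $U(y')\cap B=\emptyset$ for some $y'\in Y'$.*

*Proof.* If $Y$ is empty, return it. Otherwise pick any $y_0\in Y$, and if $m=0$ return $\{y_0\}$. If $m>0$, then for each $u\in U(y_0)$ recurse on $\{y\in Y:u\notin U(y)\}$ with parameter $m-1$. Return $y_0$ together with the results of these calls. The recursion tree has bounded size, and $|Y'|\le1+k(k+1)^{m-1}\le(k+1)^m$.

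Suppose $U(y)$ misses $B$. If $U(y_0)$ also misses $B$, we are done. Otherwise take $u\in U(y_0)\cap B$. The call for $u$ includes $y$, so by induction it returns some $y'$ such that $U(y')$ misses $B\setminus\{u\}$. By the definition of that call, $u\notin U(y')$. ∎

For the third lemma, suppose that each $y\in V$ has one of boundedly many colours, and a tuple $(t_1(y),\dots,t_k(y))\in V^k$. Write $T(y)$ for the set of entries of this tuple. Let $H$ be the graph on $V$ obtained by making every $T(y)$ a clique. For $B\subseteq V$, call $y$ and $y'$ *$B$-twins* if they have the same colour and
$$t_i(y)=b\iff t_i(y')=b\qquad\text{for all } i\le k \text{ and } b\in B .$$

**Lemma 3.** *Fix $k$ and $m$, and suppose we are given a degeneracy order of $H$ whose sets $F(v)$ have bounded size. In time $O(n)$ one can compute sets of bounded size*
$$W_*\subseteq V\qquad\text{and}\qquad W_v\subseteq\{y:v\in T(y)\}\quad(v\in V)$$
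*with the following property. For every $B\subseteq V$ with $|B|\le m$, every $y\in V$ has a $B$-twin in $W_*\cup\bigcup_{v\in B}W_v$.*

*Proof.* Let $Y_v=\{y:v\in T(y)\}$ for $v\in V$. For the extra index $*$, let $Y_*=V$ and $F(*)=\emptyset$.

For each $v\in V\cup\{*\}$, partition $Y_v$ into classes of $F(v)$-twins. There are at most $(|F(v)|+1)^k$ classes of each colour, and the class of an element can be found in constant time. In each class apply Lemma 2 with $U(y)=T(y)\setminus F(v)$. Let $W_v$ be the union of the results. The total time is $O(n)$, because $\sum_v|Y_v|\le(k+1)n$.

Given $B$ and $y$, let $v$ be the earliest vertex of $T(y)\cap B$, or let $v=*$ if this set is empty. Then $y\in Y_v$, and $T(y)\cap B\subseteq F(v)$ by (1). So $T(y)\setminus F(v)$ misses $B$. By Lemma 2, $W_v$ contains an $F(v)$-twin $y'$ of $y$ such that $T(y')\setminus F(v)$ also misses $B$.

Each element of $B\cap F(v)$ occupies the same positions in the tuples of $y$ and $y'$. The elements of $B\setminus F(v)$ occur in neither tuple. Hence $y'$ is a $B$-twin of $y$. ∎

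## 3. Quantifier elimination

Fix a class $\mathcal G$ of bounded expansion. We may assume it is closed under subgraphs, since taking subgraphs does not increase $\nabla_r$.

A *pointer structure on $G$* is a structure with universe $V(G)$ whose finite signature consists of unary predicates, constants and unary functions. Each function must map every vertex to itself or to a neighbour in $G$. Every term contains exactly one variable or constant. Its *depth* is the number of function applications in it.

**Proposition 4.** *Let $\psi(\bar x,y)$ be a quantifier-free formula over such a signature $\sigma$. There are a signature $\sigma'\supseteq\sigma$ and a finite set $S$ of $\sigma'$-terms, with variables among $\bar x$, such that the following holds. Every pointer structure of signature $\sigma$ on a graph $G\in\mathcal G$ can be expanded in time $O(n)$ to a pointer structure of signature $\sigma'$ on the same graph $G$, in which*
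$$\exists y\,\psi(\bar x,y)\iff\bigvee_{s\in S}\psi(\bar x,s)\tag{2}$$
*for all values of $\bar x$.*

*Proof.* Let $t_1(y),\dots,t_k(y)$ be the terms of $\psi$ that contain $y$, and let $s_1,\dots,s_m$ be its other terms. Let $r$ bound the depths of all these terms. Let $D$ be the digraph with an arc from $u$ to $f(u)$ whenever $f$ is a function of $\sigma$ and $f(u)\neq u$. Its out-degree is at most the number $d$ of function symbols. Evaluating $t_i$ at $y$ traces a directed walk of length at most $r$ in $D$, from $y$ to $t_i(y)$.

*Step 1: select witnesses.* Give each $y\in V$ the tuple $(t_1(y),\dots,t_k(y))$. Colour $y$ by the truth values of those atoms of $\psi$ in which every term contains $y$. Build the graph $H$ of Lemma 3. Lemma 1 applies to every subgraph of $H$, so in time $O(n)$ we obtain a degeneracy order of $H$ with bounded sets $F(v)$. Lemma 3 now gives sets $W_*$ and $W_v$, all of size at most some constant $w$.

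*Step 2: reverse walks.* For each $v\in V$ and each $y\in W_v$, choose $i$ with $t_i(y)=v$, and take the walk from $y$ to $v$ traced by $t_i$. Let $D'$ consist of the reverses of all arcs of these walks. Then $D'$ is built in time $O(n)$, and its arcs lie along edges of $G$. Every element of $W_v$ can be reached from $v$ in at most $r$ steps of $D'$.

The out-degree of $D'$ is bounded. Indeed, if a vertex $u$ lies on the walk chosen for $(v,y)$, then $v$ can be reached from $u$ in at most $r$ steps of $D$. For a given $u$ this leaves at most $(d+1)^r$ choices of $v$, and then at most $w$ choices of $y$. Each walk has at most $r$ arcs. So at most $d'=rw(d+1)^r$ arcs of $D'$ leave $u$.

*Step 3: name the witnesses.* Add functions $g_1,\dots,g_{d'}$ that list the out-neighbours of each vertex $u$ in $D'$, padding the list with $u$. Add $w$ constants that list $W_*$, padding arbitrarily. Let $S$ consist of these constants and all terms
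$$g_{j_1}(\cdots g_{j_\ell}(s_i)\cdots),\qquad 0\le\ell\le r,\quad 1\le i\le m .$$
Neither the new signature nor $S$ depends on the input structure.

The implication from right to left in (2) is trivial. Conversely, suppose $\psi(\bar a,y)$ holds, and let $B$ be the set of values of $s_1,\dots,s_m$ at $\bar a$. By Lemma 3, $y$ has a $B$-twin $y'$ in $W_*\cup\bigcup_{v\in B}W_v$. By Steps 2 and 3, $y'$ is the value at $\bar a$ of a term in $S$.

Every atom of $\psi$ either does not contain $y$, or is recorded in the colour, or is an equality between some $t_i(y)$ and some $s_j$. In each case it has the same truth value at $(\bar a,y)$ and at $(\bar a,y')$. Hence $\psi(\bar a,y')$ holds. ∎

**Theorem B.** *For every language $L$ and every $L$-formula $\varphi(\bar x)$ there is a quantifier-free formula $\varphi'(\bar x)$ with the following property. Given an $L$-structure $A$ guarded by a graph in $\mathcal G$, one can compute in time $O(n)$ a pointer structure $A'$ on $G_A$ such that, for all $\bar a$,*
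$$A\models\varphi(\bar a)\iff A'\models\varphi'(\bar a).$$

*Proof.* We first encode $A$ as a pointer structure on $G_A\in\mathcal G$. Keep the functions of $A$. Compute a degeneracy order of $G_A$, with $|F(v)|\le\Delta$ for a constant $\Delta$. Add functions $f_1,\dots,f_\Delta$ that list $F(v)$, padding with $v$.

For each relation $R$ of arity $h\ge1$ and each $\bar\jmath\in\{1,\dots,\Delta\}^h$, add a unary predicate $P_{R,\bar\jmath}$. It holds at $v$ if the tuple $(f_{j_1}(v),\dots,f_{j_h}(v))$ belongs to $R$ and contains $v$. We compute these predicates by scanning the tuples of $R$ and trying each entry $v$ and each $\bar\jmath$. The entries of a tuple of $R$ form a clique of $G_A$, so (1) gives
$$R(x_1,\dots,x_h)\iff\bigvee_{i\le h}\ \bigvee_{\bar\jmath}\Big(P_{R,\bar\jmath}(x_i)\wedge\bigwedge_{\ell\le h}x_\ell=f_{j_\ell}(x_i)\Big).$$
This also shows that $|R|\le\Delta^hn$, so the input has size $O(n)$ and the encoding takes time $O(n)$. A relation of arity $0$ is stored as a unary predicate evaluated at a new constant.

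Rewrite the atoms of $\varphi$ accordingly, and replace $\forall$ by $\neg\exists\neg$. Then repeatedly remove an innermost quantifier using Proposition 4. Each round takes time $O(n)$ and yields another pointer structure on $G_A$. There is one round for each quantifier of $\varphi$. ∎

**Proof of Theorem A.** If $\varphi$ is a sentence, then $\varphi'$ has no variables. It can therefore be evaluated in $A'$ in constant time. ∎

The algorithm does not need the guarding graph as part of its input.

## 4. Supplement: the dynamic version

This section is not needed for Theorems A and B. It shows that the constant-time updates of [1] can also be obtained without colourings or augmentations. We use the idea from [1] of counting children in a tree, but read the tree directly off the degeneracy order of $H$.

**Theorem C** ([1]). *Fix $\mathcal G$, $L$ and a sentence $\varphi$ as in Theorem A. Given $G\in\mathcal G$ and an $L$-structure $A$ guarded by $G$, one can build in time $O(n)$ a data structure that supports the following in constant time: inserting or deleting a tuple of a relation, provided $A$ stays guarded by $G$, and deciding whether $A\models\varphi$.*

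*Proof.* Encode $A$ as in Theorem B, using $G$ in place of $G_A$. An update then changes no function and flips $O(1)$ entries of unary predicates.

It suffices to prove the following variant of Proposition 4. In time $O(n)$ we can expand the structure to a pointer structure on $G$ such that:

* $\exists y\,\psi(\bar x,y)$ is equivalent to a fixed quantifier-free formula;
* the functions and constants never change;
* the new unary predicates can be updated in constant time after each flip of an old entry.

Applying this once for each quantifier, every update causes a cascade of boundedly many flips. We keep the notation $t_i$, $s_j$, $r$, $T(y)$, $H$ and $F(v)$ from Proposition 4, and may assume $k\ge1$.

*The tree.* For $v\in T(y)$, let $y|v$ be the tuple $(t_1(y),\dots,t_k(y))$ with all entries earlier than $v$ replaced by blanks. Its *label* is its earliest entry $v$, and its *parent* is obtained by blanking $v$ as well. These tuples, together with the all-blank root, form a tree of depth at most $k$. Its leaves are the full tuples of the elements $y\in V$.

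By (1), all entries of a node labelled $v$ lie in $F(v)$. So each vertex labels $O(1)$ nodes. We build the tree in time $O(n)$ by keeping at each vertex the list of nodes it labels.

For each node labelled $v$, choose one $y$ for which the node is $y|v$. Reverse the walk from $y$ to $v$, and add functions for the reversed arcs as in Steps 2 and 3. This is possible because we chose $O(1)$ elements $y$ for each $v$. Every entry of a node labelled $v$ is now the value at $v$ of a term of depth at most $2r$.

In unary predicates at $v$, record the list of its nodes, described by such terms. For each node whose parent is not the root, also record the position holding the parent's label and the parent's index in that label's list. This is a bounded amount of information, and it never changes.

*The counters.* The *type* of a tuple with blanks records which positions are blank, which entries are equal, and which predicates of $\sigma$ each entry satisfies. There are boundedly many types.

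For a non-root node $z$, take the leaves of its subtree and blank out in each of them the entries of the parent of $z$. Let $\Theta(z)$ be the set of types of the resulting tuples. For every node $z$ and type $\tau$, maintain the number $c(z,\tau)$ of children $z'$ of $z$ with $\tau\in\Theta(z')$.

The set $\Theta(z)$ is determined by the positions of the label of $z$, the predicates holding at that label, and the set $\{\tau:c(z,\tau)>0\}$. So all these data can be initialised bottom-up in time $O(n)$. A flip at $v$ affects only the nodes labelled $v$ and their ancestors. These $O(1)$ nodes are updated bottom-up in constant time.

*The formula.* Given $\bar a$, let $B$ be the set of values of the $s_j$. Mark the root, the nodes with labels in $B$, and all their ancestors. At most $K$ nodes are marked, for a constant $K$. We must decide whether some leaf satisfies $\psi$ when its entries are substituted for the $t_i$. Marked leaves can be tested directly.

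Every other leaf lies in the subtree of an unmarked child $z'$ of a marked node $z$. Its entries in the blank positions of $z$ are labels of unmarked nodes, so they lie outside $B$. They also differ from all entries of $z$. Whether the leaf satisfies $\psi$ is therefore determined by the type $\tau\in\Theta(z')$ of these entries, together with the equalities and predicates holding on the values of the $s_j$ and the entries of $z$.

A marked node $z$ has an unmarked child $z'$ with $\tau\in\Theta(z')$ exactly when $c(z,\tau)$ exceeds the number of its marked children with this property. That number is less than $K$, so it is enough to know $\min(c(z,\tau),K)$. Store these truncated counters and $\Theta(z)$ in unary predicates at the label of $z$. Store the truncated counters of the root at a new constant.

The outcome of the whole test now depends only on the truth values of finitely many atomic formulas, whose terms have bounded depth and have variables among $\bar x$. The test is the same for all inputs. It is therefore expressed by a fixed quantifier-free formula. ∎
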